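\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\title{{\bf A short proof of the minimum number of SDRs of a valued
{\boldmath $(t,n)$}-family}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choosing one element from each of the sets $A_1,\dots,A_n$, with no element
chosen twice, gives a system of distinct representatives (SDR). Let $t\ge 2$,
let $a_1,\dots,a_n$ be positive integers, and suppose that
$|\bigcup_{i\in I}A_i|\ge\sum_{i\in I}a_i+t$ for all non-empty $I$. He and Lu
proved that, among such families with $|A_i|=a_i+t$, the number of SDRs is
smallest exactly when the sets share $t$ elements and are otherwise disjoint.
This settled a conjecture of Chang from 1989. We give a short proof of their
theorem, including the uniqueness. It keeps their shifting operation and
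replaces their two inductive counts of pairs by one direct count at a single
element. The assumption $|A_i|=a_i+t$ is not needed.
\end{abstract}

\section{Introduction}

Let $F=(A_1,\dots,A_n)$ be a family of finite sets. Its {\it systems of
distinct representatives} (SDRs) are the members of $A_1\times\dots\times A_n$
with no repeated entry, and $N(F)$ is their number. By Hall's theorem
\cite{phall}, $N(F)>0$ precisely when, for each $k$, every $k$ of the sets
together cover at least $k$ elements. Lower bounds for $N(F)$ in terms of the
sizes of the sets go back to M.~Hall \cite{mhall} and Rado \cite{rado}; see
\cite{kwx} for more recent ones.

Chang \cite{chang1989} asked for the least value of $N(F)$ over the
{\it $(t,n)$-families}, those in which every $k\ge1$ of the sets cover at least
$k+t$ elements. He answered the question for $t\le2$. For $t\ge3$ he
conjectured that the minimum is $\sum_{j=0}^t\binom tj\binom nj j!$, attained
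only by $A_i=\{i,n+1,\dots,n+t\}$ up to the names of the elements. A proof
published by Leung and Wei \cite{leung} turned out to be flawed
\cite{chang1996}. The conjecture was proved by He and Lu \cite{helu}, in the
following more general setting.

Fix $t\ge2$ and positive integers $a_1,\dots,a_n$. For
$I\subseteq[n]=\{1,\dots,n\}$ write $A(I)=\bigcup_{i\in I}A_i$ and
$a(I)=\sum_{i\in I}a_i$. We call $F$ {\it admissible} if
\begin{equation}\label{adm}
|A(I)|\ge a(I)+t\qquad\mbox{for every non-empty }I\subseteq[n].
\end{equation}
A {\it valued $(t,n)$-family with valuation $(a_1,\dots,a_n)$} is an admissible
family with $|A_i|=a_i+t$ for all $i$. The basic example is the {\it sunflower}
$\bar F=(T\cup P_1,\dots,T\cup P_n)$, where $T,P_1,\dots,P_n$ are pairwise
disjoint, $|T|=t$ and $|P_i|=a_i$. Sorting its SDRs by the set $J$ of positions
filled from $T$ shows that $N(\bar F)$ equals
\[
U'(t,n,a_1,\dots,a_n)=\sum_{j=0}^{t}\binom tj\,j!
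\sum_{J\subseteq[n],\ |J|=j}\ \prod_{i\in[n]\setminus J}a_i .
\]
The theorem of He and Lu \cite[Theorem 4]{helu} says that every other valued
$(t,n)$-family with this valuation has more SDRs. In this paper we give a
shorter proof, valid for all admissible families (Theorem \ref{main}).

The proof in \cite{helu} has three steps. The first shows that a pair of
elements which is exclusive but not saturated (both terms are defined below)
can be shifted so as to decrease $N(F)$. The second bounds the number of
saturated pairs from above, by an induction on $n$ that merges subfamilies. The
third bounds the number of exclusive pairs from below and determines the case
of equality, by a double count and another induction.

We keep the first step, and reprove it in Section 2; the shift is the familiar
compression of Erd\H{o}s, Ko and Rado \cite{ekr}. The other two steps, which
make up most of \cite{helu}, are replaced by Theorem \ref{count}, a bound on
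the number of saturated pairs through one element. It extends to all admissible
families an estimate that appears in the last case of the proof of
\cite[Theorem 2]{helu}. Its proof uses the standard uncrossing of tight sets
(see \cite[Section 1.3]{lp}), which He and Lu also use. Applied to an element
of largest degree among those not common to all the sets, the bound gives a
pair to shift at once. Our argument involves no induction, and the only result
it quotes is Hall's theorem.

We use the following notation, mostly from \cite{helu}. For an element $x$, put
$I_x=\{i: x\in A_i\}$, $I_x^c=[n]\setminus I_x$ and $\deg x=|I_x|$. A pair
$\{x,y\}$ is {\it exclusive} if neither of $I_x,I_y$ contains the other. An
index set $I$ is {\it $x$-tight} if $x\in A(I)$ and $|A(I)|=a(I)+t$. It
{\it blocks} the pair $\{x,y\}$ if it is $x$-tight, $y\in A(I)$, and no $A_i$
with $i\in I$ contains both $x$ and $y$. A pair is {\it saturated} if some
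index set blocks it.

Finally, let $F$ be admissible and let $S$ be any set of at most $t$ elements.
By \eqref{adm}, Hall's theorem applies to the family consisting of $a_i$ copies
of $A_i\setminus S$ for each $i$. This gives:
\begin{itemize}
\item[(H)] There are pairwise disjoint sets $P_i\subseteq A_i\setminus S$ with
$|P_i|=a_i$. In particular, $F$ has an SDR avoiding $S$.
\end{itemize}

\section{Shifting an exclusive pair $\{x,y\}$}

Given $F$ and two elements $x,y$, replace $y$ by $x$ in every set that contains
$y$ but not $x$, and call the resulting family $F'=(A'_1,\dots,A'_n)$. Then
$A_i'$ and $A_i$ agree outside $\{x,y\}$, and
\[
x\in A_i'\iff A_i\cap\{x,y\}\ne\emptyset,\qquad\quad
y\in A_i'\iff \{x,y\}\subseteq A_i .
\]
We write $A'(I)=\bigcup_{i\in I}A'_i$. The next statement is essentially
\cite[Theorem 1]{helu}.

\begin{theorem}\label{shift}
If $F$ is admissible and $\{x,y\}$ is exclusive and not saturated, then $F'$ is
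admissible and $N(F')<N(F)$.
\end{theorem}

\begin{proof}
We have $|A'(I)|=|A(I)|$ unless $x,y\in A(I)$ and no $A_i$ with $i\in I$
contains both. In that case $|A'(I)|=|A(I)|-1$, but also $|A(I)|>a(I)+t$,
because $I$ does not block $\{x,y\}$. So $F'$ is admissible.

Call a sequence {\it gained} if it is an SDR of $F'$ but not of $F$, and
{\it lost} if it is an SDR of $F$ but not of $F'$. Let $\tau$ be the involution
on sequences that interchanges the symbols $x$ and $y$. If $\sigma$ is gained,
then $\sigma_i\in A_i'\setminus A_i$ for some $i$, so $\sigma_i=x$ and
$y\in A_i\setminus A_i'$. If also $\sigma_j=y$ for some $j$, then $y\in A_j'$,
so $x\in A_j$. Hence $\tau\sigma$ is an SDR of $F$, and it is lost because its
$i$th entry is $y\notin A_i'$. Thus $\tau$ maps the gained sequences
injectively to the lost ones.

Now take $p\in I_x\setminus I_y$ and $q\in I_y\setminus I_x$. Since $t\ge2$,
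(H) gives an SDR of $F$ avoiding $\{x,y\}$. Changing its $p$th entry to $x$ and
its $q$th entry to $y$ gives an SDR $\rho$ of $F$. As $y$ lies in neither
$A_p'$ nor $A_q'$, neither $\rho$ nor $\tau\rho$ is an SDR of $F'$. So $\rho$
is lost and is not the image of a gained sequence, and $N(F')<N(F)$.
\end{proof}

\section{Saturated pairs through one element}

Let $F$ be admissible and fix an element $x$. Suppose that $I$ and $J$ are
$x$-tight and $I\cap J\neq\emptyset$. Applying \eqref{adm} to $I\cup J$ and
then to $I\cap J$, we get
\[
|A(I)\cap A(J)|=|A(I)|+|A(J)|-|A(I\cup J)|\le a(I\cap J)+t\le|A(I\cap J)| .
\]
But $A(I\cap J)\subseteq A(I)\cap A(J)$. So these two sets are equal, have
$a(I\cap J)+t$ elements, and contain $x$. That is, {\it a non-empty
intersection of two $x$-tight sets is $x$-tight}.

\begin{theorem}\label{count}
If $F$ is admissible, then for each element $x$ there are at most $a(I_x^c)$
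elements $y$ such that $\{x,y\}$ is saturated.
\end{theorem}

\begin{proof}
List the $x$-tight sets as $J_1,\dots,J_m$ in order of non-decreasing size, and
put
\[
D_r=J_r\setminus(I_x\cup J_1\cup\dots\cup J_{r-1}),\qquad
Y_r=A(J_r)\setminus A(J_r\setminus D_r).
\]
The set $J_r\setminus D_r$ is non-empty, since $J_r$ meets $I_x$. So
\eqref{adm} gives
\[
|Y_r|\le \bigl(a(J_r)+t\bigr)-\bigl(a(J_r\setminus D_r)+t\bigr)=a(D_r).
\]
The $D_r$ are pairwise disjoint subsets of $I_x^c$, so
$\sum_r|Y_r|\le a(I_x^c)$.

It remains to show that if $\{x,y\}$ is saturated, then $y$ lies in some $Y_r$.
Let $J_r$ be the first set in the list that blocks $\{x,y\}$, and consider any
$i\in J_r$ with $y\in A_i$. Then $i\notin I_x$, by the definition of blocking.
If $i\in J_s$ for some $s<r$, then $J_r\cap J_s$ is $x$-tight, contains $i$,
and is a proper subset of $J_r$. It therefore blocks $\{x,y\}$ and comes before
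$J_r$, which is impossible. Hence every such $i$ lies in $D_r$, and $y\in Y_r$.
\end{proof}

\section{The minimum of $N(F)$}

Theorems \ref{shift} and \ref{count} now give the main result.

\begin{theorem}\label{main}
Let $t\ge2$. Every admissible family $F$ satisfies
$N(F)\ge U'(t,n,a_1,\dots,a_n)$, with equality if and only if $F$ is a
sunflower $\bar F$.
\end{theorem}

\begin{proof}
Sunflowers are admissible and have $U'(t,n,a_1,\dots,a_n)$ SDRs. So it suffices
to show that an admissible family $F$ with $N(F)$ minimum is a sunflower. Let
$K=A_1\cap\dots\cap A_n$.

Suppose that $|K|<t$. The set $A([n])\setminus K$ is non-empty by \eqref{adm};
choose an element $x$ of largest degree in it. Then $I_x^c\neq\emptyset$, so
\[
|A(I_x^c)\setminus K|\ge a(I_x^c)+t-|K|>a(I_x^c).
\]
By Theorem \ref{count}, there is $y\in A(I_x^c)\setminus K$ such that $\{x,y\}$
is not saturated. We have $I_y\not\subseteq I_x$ and $\deg y\le\deg x$, and
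therefore also $I_x\not\subseteq I_y$. So $\{x,y\}$ is exclusive, and Theorem
\ref{shift} contradicts the minimality of $N(F)$.

Thus $K$ contains a set $T$ of $t$ elements. By (H) with $S=T$, there is a
sunflower $\bar F=(T\cup P_1,\dots,T\cup P_n)$ with $T\cup P_i\subseteq A_i$
for all $i$. Every SDR of $\bar F$ is an SDR of $F$, so by minimality the two
families have the same SDRs. On the other hand, each $z\in A_i$ is the $i$th
entry of some SDR of $F$: take an SDR avoiding $z$, by (H), and change its
$i$th entry to $z$. Hence $A_i=T\cup P_i$ for all $i$, that is, $F=\bar F$.
\end{proof}

Valued $(t,n)$-families are admissible, and $\bar F$ is one of them, so Theorem
\ref{main} contains the theorem of He and Lu. When $a_1=\dots=a_n=1$, the
admissible families are exactly the $(t,n)$-families. Chang's conjecture is
therefore a special case, and the reduction to $|A_i|=t+1$ that \cite{helu}
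takes from \cite{chang1989} is not needed.

\begin{thebibliography}{99}

\bibitem{chang1989} G. J. Chang, On the number of SDR of a $(t,n)$-family,
{\it European J. Combin.} {\bf 10} (1989), 231--234.

\bibitem{chang1996} G. J. Chang, Corrigendum to ``A comparison theorem for
permanents and a proof of a conjecture on $(t,m)$-families'',
{\it J. Combin. Theory Ser. A} {\bf 73} (1996), 190--192.

\bibitem{ekr} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for
systems of finite sets, {\it Quart. J. Math. Oxford Ser. (2)} {\bf 12} (1961),
313--320.

\bibitem{mhall} M. Hall, Jr., Distinct representatives of subsets,
{\it Bull. Amer. Math. Soc.} {\bf 54} (1948), 922--926.

\bibitem{phall} P. Hall, On representatives of subsets,
{\it J. London Math. Soc.} {\bf 10} (1935), 26--30.

\bibitem{helu} D. He and C. Lu, On the number of SDRs of a valued
$(t,n)$-family, arXiv:1007.2029 (2010).

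\bibitem{kwx} A. V. Kostochka, D. B. West and Z. Xiang, Sharp lower bounds for
the number of maximum matchings in bipartite multigraphs, arXiv:2211.10427
(2022).

\bibitem{leung} J. Y.-T. Leung and W.-D. Wei, A comparison theorem for
permanents and a proof of a conjecture on $(t,m)$-families,
{\it J. Combin. Theory Ser. A} {\bf 61} (1992), 98--112.

\bibitem{lp} L. Lov\'asz and M. D. Plummer, {\it Matching Theory},
North-Holland, Amsterdam, 1986.

\bibitem{rado} R. Rado, On the number of systems of distinct representatives of
sets, {\it J. London Math. Soc.} {\bf 42} (1967), 107--109.

\end{thebibliography}

\end{document}
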